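\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mms}{\mathrm{MMS}}

\title{Maximin Shares on Forests via a Single Cut Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkind, Segal-Halevi, and Suksompong proved that a cake in the shape of a forest can always be divided into connected pieces that give every agent her maximin share, even if the pieces must be kept a prescribed distance apart. We give a short, self-contained proof of this theorem. Its only geometric step is to delete one point between two pieces and apply the triangle inequality. The case without separation, which originally had an inductive proof of its own, follows from the case with separation.
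\end{abstract}

\section{Introduction}

Cake cutting asks how to share a divisible resource among agents who disagree about the worth of its parts. When the resource is a network of roads or cables, it is natural to model it by the edges of a graph, as proposed by Bei and Suksompong~\cite{BS}, and to insist that each share be connected. One may also want a buffer of width $s$ between any two shares~\cite{Gap}. Under such constraints, an agent cannot be promised a fixed fraction of her total value. She can still hope for her \emph{maximin share}~\cite{Budish}, which is what she would secure by drawing up the pieces herself and choosing last.

Elkind, Segal-Halevi, and Suksompong~\cite[Theorems 3.2 and 4.4]{ESS} showed that on a forest, all agents can obtain their maximin shares from pairwise disjoint pieces. This holds for every $s\ge0$ and does not require additive valuations. Their proof repeatedly hands out a part of some agent's maximin partition that conflicts with at most one part of each other agent. The work lies in showing that such a part exists. For $s>0$, they prove two lemmas on nearest points of subtrees and three claims on the relative positions of these points, and finish with a case analysis. For $s=0$, where pieces need not be closed, they use a separate induction on the number of edges.

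\subsection{Our Contributions}

We prove the same theorem, in the same generality, by a much shorter argument.

Section~\ref{sec:positive} treats $s>0$. From~\cite{ESS} we keep the recursion and the choice of a part $X$ farthest from a root. Our contribution is the reason why this choice works. Rather than study the paths from $X$ to two separated parts $Y$ and $Z$, we cut the tree at a point between $Y$ and $Z$ that is at least $s/2$ away from both. One chain of inequalities shows that $X$ is at least $s/2$ away from this point too, and $X$ cannot lie on both sides of the cut. This argument (Lemma~\ref{lem:cut}) replaces Lemmas 4.1--4.3 of~\cite{ESS}. It uses no nearest points, does not need the pieces to be closed, and does not distinguish whether $X$ meets the other pieces. As an aside, we remove an assumption on edge lengths from a result of~\cite{ESS} on general graphs.

Section~\ref{sec:zero} derives the case $s=0$ from the case $s>0$ in one paragraph, so the induction on edges \cite[Lemma 3.3]{ESS} is no longer needed.

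\subsection{Additional Related Work}

Maximin allocations were previously known to exist for an interval with separation~\cite{Gap} and for indivisible goods on a tree~\cite{Bouveret}. Recently, Bei, Hummel, and Suksompong~\cite{BHS} obtained new ordinal guarantees for graphs with cycles. They work with $s=0$ and build on the results of~\cite{ESS}.

The recursion also appears in the proof by Aharoni, Briggs, Kim, and Kim~\cite{ABKK} that any $n$ independent sets of size $n$ in a chordal graph have a rainbow independent set of size $n$. This suggests another route to the theorem, using standard tools. One first replaces the pieces by their open $s/2$-neighborhoods, so that conflicts become intersections. One then represents these neighborhoods by subtrees of a finite combinatorial tree. Finally, one finds a simplicial vertex in their intersection graph, either directly or by the theorems of Gavril~\cite{Gavril} and Dirac~\cite{Dirac}. Lemma~\ref{lem:cut} takes the place of all three steps.

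Two of our devices are familiar from other settings. Measuring distances in a tree from the middle of a path is classical in the study of tree centers~\cite{Handler}. Shrinking sets to the hulls of finitely many witness points, as in Section~\ref{sec:zero}, is a standard step in proofs of Helly-type theorems. None of the results cited here is used in our proofs.

\section{Preliminaries}

We use the model of~\cite{ESS}. The cake is a finite graph $G$ whose edges are intervals of positive length. For points $x,y\in G$, let $d(x,y)$ be the length of a shortest path between them, or $\infty$ if there is none. For sets, let $d(X,Y)=\inf\{d(x,y):x\in X,\ y\in Y\}$. Taking infima in the triangle inequality gives
\[
d(X,Y)\le d(X,m)+d(m,Y)\qquad\text{for every point } m,
\]
with equality if every path from $X$ to $Y$ passes through $m$.

A \emph{connected set} is a nonempty subset of $G$ that contains a path between any two of its points. A \emph{piece} is a finite union of intervals of edges, with or without their endpoints. For $s\ge0$, a list of sets is \emph{$s$-separated} if any two of its members are disjoint and at distance at least $s$.\footnote{Disjointness is automatic for $s>0$. For $s=0$ it is needed: the theorem fails if pieces may share points \cite[Proposition 3.1]{ESS}.} A \emph{$k$-partition} is an $s$-separated list of $k$ connected pieces, called its \emph{parts}; they need not cover $G$.

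There are $n$ agents. Agent $i$ has a nonnegative, monotone, continuous valuation $v_i$ on pieces, which need not be additive. An \emph{allocation} is an $n$-partition $(A_1,\dots,A_n)$ in which $A_i$ goes to agent $i$.

\begin{definition}
Suppose that $k$-partitions exist. The \emph{$1$-out-of-$k$ maximin share} of agent $i$ is
\[
\mms_i^k=\sup_{(P_1,\dots,P_k)}\ \min_j v_i(P_j),
\]
where the supremum ranges over all $k$-partitions. An allocation is a \emph{maximin allocation} if $v_i(A_i)\ge\mms_i^n$ for every $i$.
\end{definition}

A partition attaining the supremum is a \emph{maximin partition} of agent $i$.\footnote{If one also admits empty parts, an agent whose maximin partition has an empty part can be given the empty piece, and our arguments apply to the remaining agents.} Its existence is a routine compactness fact, stated without proof in the preliminaries of~\cite{ESS} and verified in our appendix. It is the only property of the valuations that we use.

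\section{Positive Separation}
\label{sec:positive}

\subsection{Cutting Forests}

We show that each agent can be given one of the parts that she herself proposes.

\begin{theorem}
\label{thm:positive}
Let $G$ be a forest and $s>0$. If each of $n$ agents has an $s$-separated list of at least $n$ connected sets, then one set can be chosen from each list so that the chosen sets are $s$-separated. In particular, a maximin allocation exists.
\end{theorem}

The key is that a set farthest from a root cannot be close to two sets that are far from each other.

\begin{lemma}
\label{lem:cut}
Let $r$ be a point of a tree $T$, and let $X,Y,Z\subseteq T$ be connected sets with $d(r,X)\ge\max\{d(r,Y),d(r,Z)\}$. If $d(Y,Z)\ge s>0$, then $d(X,Y)\ge s$ or $d(X,Z)\ge s$.
\end{lemma}

\begin{proof}
Along the simple path from a point of $Y$ to a point of $Z$, the distance to $Y$ changes continuously from $0$ to at least $s$. Hence some point $m$ of this path has $d(m,Y)=s/2$, and therefore $d(m,Z)\ge s/2$. Since $T$ is a tree, deleting $m$ separates the two ends of the path. The connected sets $Y$ and $Z$ avoid $m$, so they lie in different components of $T\setminus\{m\}$.

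\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw[line cap=round,gray!40,line width=3mm] (-4,0)--(-2.15,0);
\draw[line cap=round,gray!40,line width=3mm] (2.65,0)--(4.5,0);
\draw[line cap=round,gray!40,line width=3mm] (-0.8,-1.6)--(-2.6,-1.6);
\draw (-4,0)--(4.5,0);
\draw (1,0)--(1,1);
\draw (-0.8,0)--(-0.8,-1.6)--(-2.6,-1.6);
\filldraw[fill=white] (0,0) circle (3pt);
\fill (1,1) circle (2pt);
\node at (0,0.4) {$m$};
\node at (1.35,1) {$r$};
\node at (-3.1,0.55) {$Y$};
\node at (3.6,0.55) {$Z$};
\node at (-3.2,-1.6) {$X$};
\end{tikzpicture}
\end{center}

At least one of these two components does not contain $r$, and can be reached from $r$ only through $m$. This gives the first inequality in
\[
d(r,m)+s/2\ \le\ \max\{d(r,Y),d(r,Z)\}\ \le\ d(r,X)\ \le\ d(r,m)+d(m,X).
\]
Thus $d(m,X)\ge s/2$. In particular, $X$ avoids $m$ and lies in a single component of $T\setminus\{m\}$. One of $Y,Z$ lies in a different component, and its distance from $X$ is at least $s/2+s/2=s$.
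\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We use induction on $n$, the case $n=1$ being trivial. Take a tree $T$ of $G$ that contains a listed set, and fix a point $r\in T$. Among all listed sets in $T$, let $X$ maximize $d(r,X)$, and give $X$ to an agent who listed it. From the other lists, cross out every set at distance less than $s$ from $X$. All such sets lie in $T$, so by Lemma~\ref{lem:cut} no list loses two of them. The induction hypothesis now applies to the $n-1$ remaining lists in the same forest $G$, and the sets it provides are all at distance at least $s$ from $X$.

Taking the lists to be the agents' maximin $n$-partitions yields a maximin allocation.
\end{proof}

\subsection{Cutting General Graphs}

We record a consequence that is not needed for the forest theorem. Let $f$ be the size of a smallest set of vertices meeting every cycle of $G$. Elkind et al.~\cite[Theorem 4.5]{ESS} proved the following guarantee when all edges have length at least $s$, and asked whether that assumption can be dropped.

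\begin{corollary}
Let $s>0$, and let $G$ be a graph with arbitrary edge lengths that has an $(n+f)$-partition. Then some allocation gives every agent $i$ value at least $\mms_i^{n+f}$.
\end{corollary}

\begin{proof}
Let $F$ be a set of $f$ vertices meeting every cycle, and take a maximin $(n+f)$-partition of each agent. Cross out all parts at distance less than $s/2$ from a vertex of $F$. By the triangle inequality, each vertex costs each agent at most one part, so she keeps at least $n$. Split every vertex of $F$ into leaves, one for each edge end at that vertex. The result is a forest $G'$ in which the surviving parts are still connected and each list is still $s$-separated. Apply Theorem~\ref{thm:positive} in $G'$. A path in $G$ between two chosen parts either avoids $F$, and is then a path in $G'$, or visits a vertex of $F$, which is at least $s/2$ away from both parts. Either way, its length is at least $s$.
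\end{proof}

\section{No Separation}
\label{sec:zero}

When $s=0$, two disjoint parts may be at distance zero. We open a gap between them by shrinking all parts in a way that preserves which pairs intersect.

\begin{theorem}
\label{thm:zero}
Theorem~\ref{thm:positive} also holds for $s=0$. In particular, every forest has a maximin allocation with pairwise disjoint pieces.
\end{theorem}

\begin{proof}
Mark one point in each listed set, and one point in each nonempty intersection of two listed sets. For a listed set $X$, let $X'$ consist of the marked points in $X$ and the simple paths between them. Then $X'$ is compact and connected, and $X'\subseteq X$ because simple paths in a forest are unique. By the choice of marked points, $X'$ meets $Y'$ if and only if $X$ meets $Y$. Disjoint compact sets are at positive distance and there are finitely many pairs, so some $\varepsilon>0$ satisfies
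\[
X\cap Y=\emptyset\quad\Longleftrightarrow\quad d(X',Y')\ge\varepsilon
\]
for all listed sets $X,Y$. Apply Theorem~\ref{thm:positive} to the shrunken lists with separation $\varepsilon$, and give each agent the original of the set chosen for her.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:positive} and~\ref{thm:zero} together recover the forest theorem of~\cite{ESS} for all $s\ge0$. The cut point also explains the example in \cite[Figure 1]{ESS}, where the last diminisher method fails. There, two parts of one agent lie on different branches at distance $s/2$ from a vertex, and a part of another agent blocks both by coming closer to that vertex. The vertex is our point $m$. The inequalities in Lemma~\ref{lem:cut} show that the blocking part is never farthest from the root, wherever the root is placed.

It would be interesting to know whether cutting at several points at once gives similarly short arguments for graphs of bounded treewidth, and so extends the ordinal guarantees of~\cite{BHS} to positive separation.

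\appendix
\section{Existence of Maximin Partitions}

We take continuity to mean that $v_i(X^t)\to v_i(X)$ whenever the total length of the symmetric difference of the pieces $X^t$ and $X$ tends to zero.

Choose $k$-partitions $(P_1^t,\dots,P_k^t)$ with $\min_j v_i(P_j^t)\to\mms_i^k$. A connected piece meets the interior of each edge in at most two maximal intervals. We may therefore pass to a subsequence in which, for each $j$, the following do not depend on $t$: the vertices in $P_j^t$, its number of intervals in each edge, and which ends of its edge each interval reaches. We may also assume that all interval endpoints converge. Let $P_j$ consist of those vertices and the open intervals between the limiting endpoints.

If $P_j$ has no vertex, it is a single interval or empty. Otherwise, as in $P_j^t$, its vertices are linked by whole edges and each of its intervals is attached to one of its vertices, so it is connected. Every point of $P_j$ belongs to $P_j^t$ for all large $t$, so $(P_1,\dots,P_k)$ is $s$-separated. By continuity, $v_i(P_j)\ge\mms_i^k$ for every $j$. If no $P_j$ is empty, this is a maximin partition. If some $P_j$ is empty, then $\mms_i^k\le v_i(\emptyset)$, and by monotonicity every $k$-partition is a maximin partition.

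\end{document}
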